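\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}
 {\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\lrcorner$}}
 {\end{proof}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\coNP}{\ensuremath{\mathsf{coNP}}}
\newcommand{\KG}{\textsc{Knot Genus}}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\opt}{\mathrm{opt}}
\DeclareMathOperator{\lcm}{lcm}

\title{Knot Genus and Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many hard problems on triangulated 3-manifolds are fixed-parameter tractable in the treewidth of the dual graph of the triangulation. No such algorithm has been found for the genus of a knot, the problem that Agol, Hass, and Thurston proved \NP-complete. Can the genus be computed in polynomial time when the treewidth is bounded?

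We show that it cannot, unless $\mathsf{P}=\NP$. The problem is \NP-complete already for triangulations of treewidth two. On such triangulations with $t$ tetrahedra it is even \NP-hard to approximate the genus within a factor of $t^{c/\log\log t}$, for some constant $c>0$. The proof carries a Chinese remainder encoding from structured integer programming over to Seifert fibered spaces. We also show that the threshold two is the right one: at treewidth one, testing any positive bound on the genus is in $\NP\cap\coNP$.
\end{abstract}

\section{Introduction}

We study the following decision problem, called \KG. The input consists of a triangulation $\TT$ of a closed connected orientable 3-manifold $M$, a knot $K$ in the 1-skeleton of $\TT$, and an integer $g\ge 0$ written in binary. The \emph{genus} of $K$ is
\[
 g(K)=\min\{\operatorname{genus}(F) : F\subseteq M \text{ a compact connected orientable embedded surface, } \partial F=K\},
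\]
and the task is to decide whether $g(K)\le g$. The genus is finite exactly when $K$ is null-homologous. Our interest is in how the structure of the dual graph of $\TT$ affects the complexity of this problem. We begin with what is known.

The case $M=S^3$, $g=0$ is unknot recognition, which Hass, Lagarias, and Pippenger~\cite{HLP} placed in \NP. Agol, Hass, and Thurston~\cite{AHT} proved that \KG{} is \NP-complete. Their triangulation follows the incidence structure of a Boolean formula, so their reduction gives no bound on its treewidth. In the other direction, Lackenby~\cite{Lac} showed that the Thurston norm of a given class can be certified in polynomial time, which puts the genus problem for knots in $S^3$ in \coNP. Lackenby and Yazdi~\cite{LY} extended this to knots in any fixed 3-manifold. They treat the genus as a closest vector problem in the Thurston norm, and so shall we.

The most successful structural parameter in this area is the treewidth of the dual graph. Burton and Spreer~\cite{BS} showed that detecting taut angle structures, an \NP-complete problem which they put forward as a simple model for problems about normal surfaces, is fixed-parameter tractable in treewidth. The same holds for optimal Morse matchings~\cite{BLPS}, for Turaev--Viro invariants of fixed order~\cite{BMS}, and for every property expressible in monadic second-order logic~\cite{BD}. These algorithms prompted a study of which manifolds have triangulations of small treewidth~\cite{HSW,HS}; see~\cite{BH} for a recent account. They do not reach the search for surfaces of least genus, because such a surface may cross a single tetrahedron exponentially many times. To our knowledge, it has remained open whether \KG{} is fixed-parameter tractable in treewidth, and even whether it is polynomial for each fixed treewidth.

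Large numbers are a familiar obstacle in integer programming. Eiben, Ganian, Knop, Ordyniak, Pilipczuk, and Wrochna~\cite{EGKOPW} proved that feasibility is \NP-hard for matrices with entries in $\{-1,0,1\}$ and incidence treedepth~5. They store a whole truth assignment in the residues of one integer modulo small primes, and they replace each large coefficient by many copies of a variable. We use the same two ideas, with exceptional fibers of Seifert fibered spaces enforcing the congruences.

\paragraph{Our Contribution.}
We determine the complexity of \KG{} on triangulations of bounded treewidth.

\begin{theorem}\label{thm:exact}
\KG{} is \NP-complete, even if $\TT$ has treewidth at most $2$ and $K$ is a single edge of $\TT$.
\end{theorem}

\begin{theorem}\label{thm:approx}
There is a constant $c>0$ such that it is \NP-hard to approximate the genus of a null-homologous knot within a factor of $t^{c/\log\log t}$, where $t$ is the number of tetrahedra. This holds under the restrictions of Theorem~\ref{thm:exact}.
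\end{theorem}

We know of no earlier constant-factor inapproximability result for knot genus, even for unrestricted triangulations. Our hard triangulations also have pathwidth at most~$7$. The exterior of the knot is a graph manifold whose pieces are arranged in a star, and all its exceptional fibers have polynomially bounded order. Section~\ref{sec:trac} shows that there is little room to restrict the instances further:
\begin{itemize}
\item at treewidth one, \KG{} with $g\ge1$ is in \coNP, so it is not \NP-hard unless $\NP=\coNP$;
\item on the manifolds that we construct, the problem is polynomial if $g$ is written in unary, and it is fixed-parameter tractable in the number of pieces.
\end{itemize}

Two further ingredients come from earlier work. Our way of assembling prisms and layered solid tori is the one that Husz\'ar and Spreer~\cite{HS} used to triangulate Seifert fibered spaces with treewidth two. We describe it in full because we must keep track of curves and of the size. The integer program that appears in our reduction is a weighted search for short gcd multipliers, whose hardness for binary input was studied in~\cite{MH,RS}. We need coefficients of a special form, and the Chinese remainder encoding supplies them.

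\subsection*{Preliminaries}

We write $[n]=\{1,\dots,n\}$, use bold letters for vectors, and set $\min\emptyset=\infty$. Homology and cohomology have integer coefficients, and we regard $H^1(X)$ as $\operatorname{Hom}(H_1(X),\ZZ)$.

\paragraph{From Triangulations to Graphs.}
A \emph{triangulation} is a finite set of tetrahedra, some of whose faces are identified in pairs by affine maps, such that the quotient is a 3-manifold. Its \emph{dual graph} has a node for each tetrahedron and an edge for each identified pair of faces. A \emph{tree decomposition} of a graph is a tree whose nodes carry sets of vertices, called bags, such that each edge lies in some bag and the bags containing any given vertex form a nonempty subtree. Its \emph{width} is the largest size of a bag minus one. The \emph{treewidth} of a triangulation is the least width of a tree decomposition of its dual graph. For \emph{pathwidth}, the tree must be a path.

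As is usual in this area, two faces of one tetrahedron may be identified. Two barycentric subdivisions turn a triangulation into a simplicial complex and multiply the sizes of bags by $24^2$. Our results therefore also hold for simplicial complexes, with a larger constant in place of~$2$ and with $K$ a cycle of edges.

\paragraph{Thurston Norm.}
For a compact surface $F$, let $\chi_-(F)$ be the sum of $\max\{0,-\chi(F')\}$ over its components $F'$. Let $X$ be a compact oriented 3-manifold and $\varphi\in H^1(X)$. The \emph{Thurston norm} $\|\varphi\|$ is the least value of $\chi_-(F)$ over properly embedded oriented surfaces $F$ dual to $\varphi$. It is subadditive and satisfies $\|k\varphi\|=|k|\,\|\varphi\|$ for $k\in\ZZ$~\cite{Thu}. Its relation to the genus is standard, and we include the argument.

\begin{lemma}\label{lem:genus}
Let $K$ be a knot in a closed orientable 3-manifold, with exterior $X$ and meridian $\mu$. Then
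\[
 \max\{2g(K)-1,\,0\}=\min\{\|\varphi\| : \varphi\in H^1(X),\ \varphi(\mu)=1\}.
\]
\end{lemma}
\begin{proof}
A surface of genus $g$ bounded by $K$, suitably oriented, is dual to a class $\varphi$ with $\varphi(\mu)=1$ and has $\chi_-=\max\{2g-1,0\}$.

Conversely, let $\varphi(\mu)=1$ and let $F$ realize $\|\varphi\|$. Cap off the inessential curves of $\partial F$ by discs, innermost first. Then repeatedly join adjacent, oppositely oriented curves of $\partial F$ by annuli. Each disc and annulus is taken in $\partial X$ and pushed into $X$. These steps preserve the class of $F$ and do not increase $\chi_-$. The remaining boundary curves are parallel and coherently oriented, and their total intersection number with $\mu$ is~$1$. So there is only one, and it is a longitude. The component containing it extends to a surface bounded by $K$ with $\chi_-\le\|\varphi\|$.
\end{proof}

Besides the Chinese Remainder Theorem and the Prime Number Theorem, our reductions use two known results. The first combines the additivity of the norm along incompressible tori~\cite[Proposition~3.5]{EN} with its value on a Seifert fibered space (see, e.g.,~\cite{Her}).

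\begin{theorem}[Norm of a graph manifold]\label{thm:norm}
Let a compact orientable 3-manifold $X$ be cut by disjoint tori into Seifert fibered pieces $X_v$. Suppose that each $X_v$ has nonempty boundary and a base orbifold of Euler characteristic $\chi_v<0$, and let $f_v$ be a regular fiber of $X_v$. Then $\|\varphi\|=\sum_v|\chi_v|\cdot|\varphi(f_v)|$ for all $\varphi\in H^1(X)$.
\end{theorem}

The second is needed only for Theorem~\ref{thm:approx}. It is the hardness of the shortest integer solution problem, in the form produced by the reduction of Dinur, Kindler, Raz, and Safra.

\begin{theorem}[\cite{DKRS}]\label{thm:sis}
There is a constant $c_0>0$ for which the following is \NP-hard. Given a $0/1$ matrix $E$ and a positive integer $d$ in unary, of total length $N$, distinguish between the cases:
\begin{itemize}
\item[(yes)] $E\ve z=\ve 1$ has an integer solution with $\|\ve z\|_1\le d$;
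\item[(no)] every integer solution of $E\ve z=\ve 1$ has $\|\ve z\|_1>N^{c_0/\log\log N}\cdot d$.
\end{itemize}
\end{theorem}

\section{Proof of Theorems~\ref{thm:exact} and~\ref{thm:approx}}

Both theorems follow from one reduction. A \emph{cover instance} consists of an integer $m\ge4$, nonempty sets $S_1,\dots,S_n\subseteq[m]$ of size at most three whose union is $[m]$, and positive integer weights $w_1,\dots,w_n$. Its value is
\begin{equation}\label{eq:cover}
 \opt=\min\Bigl\{\sum_{i=1}^n w_i|x_i| \;:\; \ve x\in\ZZ^n,\ \sum_{i:\,j\in S_i}x_i=1\text{ for all }j\in[m]\Bigr\}.
\end{equation}

\begin{proposition}\label{prop:main}
Given a cover instance and an integer $D\ge1$, with $D$ and the weights in unary, one can compute in polynomial time a triangulation $\TT$ of a closed connected orientable 3-manifold, an edge $K$ of $\TT$ forming a null-homologous knot, and a positive integer $\Lambda$ such that:
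\begin{enumerate}
\item[(i)] $2g(K)-1\ge\Lambda\cdot\min\{\opt,D+1\}$;
\item[(ii)] if $\opt\le D$, then $2g(K)-1<\Lambda\cdot(\opt+1)$;
\item[(iii)] $\TT$ has treewidth at most $2$ and pathwidth at most $7$.
\end{enumerate}
\end{proposition}

\paragraph{Proof Idea.}
Give each element $j$ a prime $p_j$, and let $L$ be the product of these primes. Encode $S_i$ by the number $a_i<L$ that is $1$ modulo the primes of $S_i$ and $0$ modulo the others. For short vectors $\ve x$, all the equations in~\eqref{eq:cover} are then equivalent to the single congruence $\sum_i a_ix_i\equiv1\pmod L$. This is the encoding of~\cite{EGKOPW} transposed: one constraint, rather than one variable, carries the whole instance in its residues.

The coefficient $a_i$ is exponentially large, but it is the least common multiple of a list of small numbers. For example, with the primes $5,7,11,13$ and $S_i=\{1,2\}$ we get $a_i=1716=\lcm(132,156)$. We build a Seifert fibered space whose exceptional fibers have these small orders. Any surface meets its regular fiber a multiple of $a_i$ times, counted with signs, and the multiplier will be $x_i$. Extra copies of an exceptional fiber leave this condition unchanged but make the surface more complicated, which lets us set the weight of $x_i$. Finally, we attach all these spaces to one central piece, which forces the intersection numbers to add up to~$1$.

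\begin{proof}[Proof of Proposition~\ref{prop:main}]
We first describe the building blocks, then two gadgets, and then the numbers that we put into them.

\paragraph{Blocks.}
A \emph{block} is a triangulated compact connected orientable 3-manifold $N$ whose boundary is a torus with one vertex, three edges, and two triangles. We require both triangles to be faces of one tetrahedron, the \emph{top} of $N$. A \emph{frame} of $N$ is a basis $(f,h)$ of $H_1(\partial N)$ such that the boundary edges represent $\pm f$, $\pm h$, and $\pm(f+h)$. Cutting along $f$ and $h$ presents $\partial N$ as a square with opposite sides identified, in which $h$ runs to the right, $f$ runs upwards, and the diagonal goes from the lower left to the upper right. If $(f,h)$ is a frame, then so is $(h,f)$.

\emph{Layering} on a boundary edge glues two faces of a new tetrahedron to the two boundary triangles, with their common edge placed on the chosen edge. This flips that edge and does not change the manifold~\cite{JR}. After layering on $f$, the pair $(f+h,h)$ is a frame. After layering on $f+h$, both $(f-h,h)$ and $(f,-h)$ are frames.

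A framed solid torus has \emph{type} $(k,\ell)$ if $f$ and $h$ represent $k$ and $\ell$ times its oriented core. The one-tetrahedron solid torus is a block of type $(2,1)$~\cite{JR}. For $\alpha\ge3$, layering $\alpha-2$ times on $f$ gives a block $V_\alpha^+$ of type $(\alpha,1)$. One more layering, on $f+h$, gives a block $V_\alpha^-$ of type $(\alpha,-1)$. Each of these has at most $\alpha$ tetrahedra. Two layerings on $f+h$ lead from type $(2,1)$ through $(1,1)$ to $(0,1)$, and exchanging $f$ and $h$ then gives a block $W$ of type $(1,0)$.

To combine blocks, let $\Delta$ be a triangle with vertices $A,B,C$. Divide the prism $\Delta\times[0,1]$ into the tetrahedra
\[
 \tau_1=A_0B_0C_0C_1,\qquad \tau_2=A_0B_0B_1C_1,\qquad \tau_3=A_0A_1B_1C_1,
\]
and identify $A_0B_0C_0$ with $A_1B_1C_1$ to obtain $\Delta\times S^1$. The squares over $AB$, $BC$, and $AC$ have the diagonals $A_0B_1$, $B_0C_1$, and $A_0C_1$. Thus each square is triangulated like the boundary of a framed block.

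Let $N_1,N_2$ be blocks with frames $(f_1,h_1)$ and $(f_2,h_2)$. Glue the square over $AB$ to $\partial N_1$ and the square over $BC$ to $\partial N_2$, as their frames prescribe. Let $h$ and $f$ be the horizontal and vertical sides of the square over $AC$. Layer on $f+h$ and then on the resulting new edge. This restores the frame $(f,h)$ and puts both boundary triangles on one tetrahedron. We call the result the \emph{join} $N_1*N_2$.

\begin{claim}\label{clm:join}
The join $N_1*N_2$ is a block with frame $(f,h)$. It is obtained by gluing $N_1$ and $N_2$ to two boundary tori of $P\times S^1$, where $P$ is a pair of pants. The curves $f_1,f_2,f$ are fibers, and $h_1,h_2,h$ are the boundary curves of $P$, with $h=h_1+h_2$ in $H_1(P\times S^1)$.
\end{claim}
\begin{claimproof}
Use the frame to write a collar of $\partial N_i$ as $U_i\times S^1$, where $U_i$ is an annulus. The gluing maps respect the product structures. So the two collars and the prism together form $P\times S^1$, where $P=U_1\cup\Delta\cup U_2$. Here $AB$ wraps once around a boundary circle of $U_1$, and $BC$ wraps once around a boundary circle of $U_2$.

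The points $A,B,C$ become one point of $P$. Around it we see, in order, the corner of $\Delta$ at $A$, a half-disc of $U_1$, the corner at $B$, a half-disc of $U_2$, and the corner at $C$. These form a half-disc, so $P$ is a surface. It is connected, has three boundary circles, and has Euler characteristic $1-3+1=-1$. Hence it is a pair of pants, and $\Delta$ gives the relation $h=h_1+h_2$.

The two final layerings do not change the manifold. It is orientable because orientable pieces have been glued along connected surfaces in the pattern of a tree.
\end{claimproof}

We read $N=N_1*\dots*N_k$ from left to right, for $k\ge2$. By Claim~\ref{clm:join}, it consists of the blocks $N_i$ attached to $\Sigma\times S^1$, where $\Sigma$ is a sphere with $k+1$ holes. The group $H_1(\Sigma\times S^1)$ is freely generated by $f,h_1,\dots,h_k$. By the Mayer--Vietoris sequence, the classes $\varphi\in H^1(N)$ correspond to the tuples of classes $\varphi_i\in H^1(N_i)$ that agree on the fibers $f_i$, and
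\begin{equation}\label{eq:join}
 \varphi(f)=\varphi_1(f_1)=\dots=\varphi_k(f_k),\qquad
 \varphi(h)=\sum_{i=1}^k\varphi_i(h_i).
\end{equation}

\paragraph{Divisibility Gadget.}
For a nonempty list $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_k)$ of integers, each at least~$3$, define
\begin{gather*}
 Y(\boldsymbol\alpha)=V^+_{\alpha_1}*V^-_{\alpha_1}*\dots*V^+_{\alpha_k}*V^-_{\alpha_k},\\
 a(\boldsymbol\alpha)=\lcm(\alpha_1,\dots,\alpha_k),\qquad
 \kappa(\boldsymbol\alpha)=2\sum_{\ell=1}^k\Bigl(1-\frac1{\alpha_\ell}\Bigr)-1\ \ge\ \frac13 .
\end{gather*}

\begin{claim}\label{clm:div}
The block $Y(\boldsymbol\alpha)$ is Seifert fibered, with regular fiber $f$ and a base orbifold of Euler characteristic $-\kappa(\boldsymbol\alpha)$. Moreover,
\[
 \bigl\{(\varphi(f),\varphi(h)) : \varphi\in H^1(Y(\boldsymbol\alpha))\bigr\}
 =\bigl\{(a(\boldsymbol\alpha)\,x,\,0):x\in\ZZ\bigr\}.
\]
\end{claim}
\begin{claimproof}
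The fibration of $\Sigma\times S^1$ extends over each $V^\pm_\alpha$, whose core becomes an exceptional fiber of order $\alpha$. The base is a disc with two cone points of order $\alpha_\ell$ for each $\ell$, so its Euler characteristic is $-\kappa(\boldsymbol\alpha)$.

A class on $V_\alpha^\pm$ is given by an arbitrary integer $u$, its value on the core, and it takes the values $(\alpha u,\pm u)$ on the frame. By~\eqref{eq:join}, a class with $\varphi(f)=y$ exists if and only if every $\alpha_\ell$ divides $y$. In that case $\varphi(h)=\sum_\ell(y/\alpha_\ell-y/\alpha_\ell)=0$.
\end{claimproof}

\paragraph{Sum Gadget.}
Let $\boldsymbol\alpha^0,\dots,\boldsymbol\alpha^n$ be such lists, with $n\ge1$. Write $Y_i=Y(\boldsymbol\alpha^i)$, $a_i=a(\boldsymbol\alpha^i)$, and $\kappa_i=\kappa(\boldsymbol\alpha^i)$, and let $(f_i,h_i)$ be the frame of $Y_i$. Give each $Y_i$ the \emph{exchanged} frame $(h_i,f_i)$, and with these frames form
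\[
 X=Y_0*Y_1*\dots*Y_n .
\]
Let $(f,h)$ be the frame of $X$. Glue $W$ to $X$ along their boundaries, matching the frames. This gives a triangulation $\TT$ of a closed connected orientable 3-manifold. Let $K$ be the edge $f$ of the torus $\partial X$.

\begin{claim}\label{clm:sum}
The knot $K$ satisfies
\begin{equation}\label{eq:ip}
 2g(K)-1=\min\Bigl\{\sum_{i=0}^n\kappa_ia_i|x_i| \;:\; x_0,\dots,x_n\in\ZZ,\ \sum_{i=0}^na_ix_i=1\Bigr\}.
\end{equation}
\end{claim}
\begin{claimproof}
Since $W$ has type $(1,0)$, the curve $K$ is isotopic to the core of $W$, and $h$ is a meridian of $W$. We may therefore take $X$ as the exterior of $K$, with meridian $h$.

With the exchanged frames, \eqref{eq:join} says that the classes $\varphi\in H^1(X)$ correspond to the tuples $(\varphi_i)$ for which all values $\varphi_i(h_i)$ are equal. By Claim~\ref{clm:div} these values are always $0$, and $\varphi_i(f_i)=a_ix_i$, where the integers $x_i$ can be chosen freely. Hence $\varphi(f)=0$ and $\varphi(h)=\sum_ia_ix_i$.

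Apply Theorem~\ref{thm:norm} to the pieces $Y_0,\dots,Y_n$ and the central piece $\Sigma\times S^1$, for which $\chi(\Sigma)=-n<0$. The central piece has fiber $f$ and contributes nothing, so $\|\varphi\|=\sum_i\kappa_ia_i|x_i|$. This is positive whenever $\varphi(h)=1$, and Lemma~\ref{lem:genus} gives~\eqref{eq:ip}.
\end{claimproof}

\paragraph{Choosing the Lists.}
Let $p_1<\dots<p_m$ be the first $m$ primes greater than $D+1$, and put
\[
 L=\prod_{j=1}^m p_j,\qquad R=2(m+1)D+1,\qquad \Lambda=RL .
\]
Set $\boldsymbol\alpha^0=(p_1,\dots,p_m)$. Then $a_0=L$ and $\kappa_0<2m$.

For $i\in[n]$, let $q_i=\prod_{j\in S_i}p_j$, and let $c_i\in[q_i-1]$ be the inverse of $L/q_i$ modulo $q_i$. Start with the list of the numbers $c_ip_j$ for $j\in[m]\setminus S_i$. It is nonempty because $m\ge4$. Its least common multiple is $a_i=c_iL/q_i$, so $0<a_i<L$ and
\begin{equation}\label{eq:crt}
 a_i\equiv
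 \begin{cases}
 1\pmod{p_j}&\text{if }j\in S_i,\\
 0\pmod{p_j}&\text{if }j\notin S_i.
 \end{cases}
\end{equation}
Append copies of the first entry of the list until $\kappa$ first reaches at least $\Lambda w_i/a_i$, and call the result $\boldsymbol\alpha^i$. The copies do not change $a_i$. Initially $\kappa<2m<R<\Lambda w_i/a_i$, and each copy increases $\kappa$ by more than $1$ and less than $2$. Consequently
\begin{equation}\label{eq:weights}
 \Lambda w_i\le\kappa_ia_i<\Lambda w_i+2L .
\end{equation}
Since $\Lambda w_i/a_i\le Rw_iq_i$, at most $Rw_iq_i$ copies are appended. Let $\TT$ and $K$ be given by the sum gadget for these lists.

\begin{claim}\label{clm:correct}
The knot $K$ is null-homologous, and (i) and (ii) hold.
\end{claim}
\begin{claimproof}
Each $j$ lies in some $S_i$, so $\gcd(a_0,\dots,a_n)=1$ by~\eqref{eq:crt}. Thus \eqref{eq:ip} is finite and $K$ is null-homologous.

For (i), let $x_0,\dots,x_n$ attain the minimum in~\eqref{eq:ip}, and put $\omega=\sum_{i=1}^nw_i|x_i|$. By~\eqref{eq:weights} we have $2g(K)-1\ge\Lambda\omega$, so we are done if $\omega\ge D+1$. Suppose that $\omega\le D$. Reducing $\sum_{i=0}^na_ix_i=1$ modulo $p_j$ shows that $p_j$ divides $\sum_{i:\,j\in S_i}x_i-1$. This number has absolute value at most $D+1<p_j$, so it is zero. Hence $(x_1,\dots,x_n)$ is feasible for~\eqref{eq:cover}, and $\omega\ge\opt$.

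For (ii), let $\ve x=(x_1,\dots,x_n)$ attain $\opt\le D$. Then $1\le\|\ve x\|_1\le D$. By~\eqref{eq:crt} and the Chinese Remainder Theorem, $x_0=(1-\sum_{i=1}^na_ix_i)/L$ is an integer. It satisfies $|x_0|\le(1+(L-1)\|\ve x\|_1)/L\le D$. Now \eqref{eq:ip} and~\eqref{eq:weights} give
\[
 2g(K)-1\le\Lambda\cdot\opt+2LD+2mLD<\Lambda\cdot(\opt+1).\qedhere
\]
\end{claimproof}

It remains to bound the size and the width of $\TT$. By the Prime Number Theorem, $p_m=O((m+D)\log(m+D))$. Every list has entries at most $p_m^4$ and length at most $m+Rp_m^3\max_iw_i$. The block $V_\alpha^\pm$ has at most $\alpha$ tetrahedra, and each join adds five. So $\TT$ has polynomial size, and $\TT$, $K$, and $\Lambda$ can be computed in polynomial time.

\begin{claim}\label{clm:width}
The triangulation $\TT$ has treewidth at most $2$ and pathwidth at most $7$.
\end{claim}
\begin{claimproof}
We show by induction that every block we construct has treewidth at most~$2$. This is clear for one tetrahedron. Layering on a block adds a node whose only neighbor is the old top.

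Consider a join $N_1*N_2$; see Figure~\ref{fig:join}. Let $\theta_1,\theta_2$ be the tops of $N_1,N_2$, and let $\sigma_1,\sigma_2$ be the two layered tetrahedra. The triangles over $AB$ belong to $\tau_2,\tau_3$, those over $BC$ to $\tau_1,\tau_2$, and those over $AC$ to $\tau_1,\tau_3$. Take the bag $\{\tau_1,\tau_2,\tau_3\}$ and attach to it the bags
\[
 \{\theta_1,\tau_2,\tau_3\},\qquad\{\theta_2,\tau_1,\tau_2\},\qquad\{\sigma_1,\tau_1,\tau_3\}.
\]
Attach $\{\sigma_1,\sigma_2\}$ to the last of these. Connect the first two to bags containing $\theta_1$ and $\theta_2$ in decompositions of $N_1$ and $N_2$, respectively. The result is a tree decomposition of width~$2$. The final gluing connects the tops of $X$ and $W$, and needs one more bag of size two.

For pathwidth, build the blocks in the order in which they are written. At any moment at most three separate blocks exist: an initial part of $X$, an initial part of some $Y_i$, and a solid torus. For each step, take the bag consisting of the current tops and the at most five tetrahedra added in that step. These bags form a path decomposition, and each has at most eight elements.
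\end{claimproof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,inner sep=2pt}]
\node (t2) at (0,-0.7) {$\tau_2$};
\node (t3) at (-0.85,0.6) {$\tau_3$};
\node (t1) at (0.85,0.6) {$\tau_1$};
\node[fill=gray!30] (a) at (-1.7,-0.7) {$\theta_1$};
\node[fill=gray!30] (b) at (1.7,-0.7) {$\theta_2$};
\node (s1) at (0,1.9) {$\sigma_1$};
\node (s2) at (2,1.9) {$\sigma_2$};
\draw (t1)--(t2)--(t3)--(t1);
\draw (t2)--(a)--(t3);
\draw (t1)--(b)--(t2);
\draw (t1)--(s1)--(t3);
\draw (s1) to[bend left=20] (s2);
\draw (s1) to[bend right=20] (s2);
\end{tikzpicture}
\caption{The part of the dual graph created by a join. The shaded nodes are the tops of the two joined blocks, and $\sigma_2$ is the new top.}
\label{fig:join}
\end{figure}

Claims~\ref{clm:correct} and~\ref{clm:width} complete the proof of the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
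Membership in \NP{} is proved in~\cite{AHT}. For hardness we reduce from \textsc{Exact Cover by 3-Sets}~\cite{GJ}. We may assume that the universe is $[m]$, where $m\ge6$ is divisible by~$3$, and that every element lies in some triple. Take unit weights and $D=m/3$.

Adding up the equations in~\eqref{eq:cover} gives $\sum_ix_i=D$. So a solution has $\|\ve x\|_1\le D$ exactly when it is nonnegative, that is, when it is the indicator vector of an exact cover. By Proposition~\ref{prop:main}, an exact cover exists if and only if $2g(K)-1<\Lambda(D+1)$. This is equivalent to $g(K)\le\lfloor\Lambda(D+1)/2\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $(E,d)$ be an instance from Theorem~\ref{thm:sis}, of length $N$, and put $\gamma=N^{c_0/\log\log N}$. We may assume that $N$ is large, so that $\gamma\le N$. We may also assume that $E$ has $r\ge4$ rows and $s$ columns, none of them zero.

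We obtain a cover instance by copying variables. If $z_i$ occurs in $s_i$ equations, replace its occurrences by distinct variables $z_{i,1},\dots,z_{i,s_i}$. For $k\in[s_i-1]$, add a variable $u_{i,k}$ and the equations
\[
 z_{i,k}+u_{i,k}=1,\qquad z_{i,k+1}+u_{i,k}=1 .
\]
Every variable now occurs in one, two, or three equations, always with coefficient~$1$, and every right-hand side is~$1$. Give each $z_{i,1}$ the weight $Q=r(s+2)$, and give all other variables the weight~$1$.

The solutions of the new system correspond to the solutions $\ve z$ of $E\ve z=\ve 1$. The solution corresponding to $\ve z$ has weight
\[
 Q\|\ve z\|_1+\sum_{i=1}^s(s_i-1)\bigl(|z_i|+|1-z_i|\bigr).
\]
Since $\|\ve z\|_1\ge1$, the second term is at most $r(2\|\ve z\|_1+s)\le Q\|\ve z\|_1$. So the weight lies between $Q\|\ve z\|_1$ and $2Q\|\ve z\|_1$.

Apply Proposition~\ref{prop:main} with $D=2QNd$. For a yes-instance, $\opt\le2Qd$, and (ii) gives $2g(K)\le\Lambda(2Qd+1)\le3\Lambda Qd$. For a no-instance, $\min\{\opt,D+1\}\ge\gamma Qd$, and (i) gives $2g(K)>\gamma\Lambda Qd$. An approximation within a factor of $\gamma/3$ therefore separates the two cases. The number $t$ of tetrahedra is polynomial in $N$, so $\gamma/3\ge t^{c/\log\log t}$ for a suitable constant $c>0$ and all large $N$.
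\end{proof}

\section{Complementary Upper Bounds}\label{sec:trac}

\paragraph{Treewidth One.}
Our reduction needs a manifold with a large first Betti number $b_1$, and treewidth one does not allow this. Husz\'ar and Spreer~\cite{HS} proved that a closed orientable 3-manifold with a triangulation of treewidth at most one either has Heegaard genus at most one or is one particular spherical Seifert fibered space. In both cases $b_1\le1$.

We combine this with a theorem of Lackenby~\cite{Lac}: given a triangulated compact orientable 3-manifold, an integral simplicial 1-cocycle, and an integer, with all numbers in binary, the problem of deciding whether the Thurston norm of the cocycle equals that integer is in \NP. The argument below is a simple case of the approach of~\cite{LY}.

\begin{proposition}\label{prop:one}
On instances with $b_1(M)\le1$ and $g\ge1$, \KG{} is in \coNP. In particular, this holds for triangulations of treewidth at most one and $g\ge1$.
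\end{proposition}
\begin{proof}
After a constant number of barycentric subdivisions, we can compute a triangulation of the exterior $X$ of $K$ and a meridian $\mu$ in its 1-skeleton. The classes in $H^1(X)$ that vanish on $\mu$ form a copy of $H^1(M)$, which has rank at most one. So the set of classes with $\varphi(\mu)=1$ is either empty or of the form $\{\varphi_0+k\psi:k\in\ZZ\}$, possibly with $\psi=0$. Integer linear algebra decides which case holds and finds cocycles $\varphi_0$ and $\psi$ in polynomial time. In the first case $g(K)=\infty$.

In the second case, the function $G(k)=\|\varphi_0+k\psi\|$ is convex. By Lemma~\ref{lem:genus} and since $g\ge1$, we have $g(K)>g$ if and only if $\min_kG(k)>2g-1$. A cocycle with entries at most $b$ in absolute value is dual to a normal surface with $O(b)$ discs in each tetrahedron. Hence $\|\varphi_0\|$ and $\|\psi\|$ have polynomially many bits. If $\|\psi\|=0$, then $G$ is constant. Otherwise $G(k)\ge|k|-G(0)$, so every minimizer has $|k|\le2G(0)$.

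To certify that $g(K)>g$, give such a minimizer $k$ together with Lackenby's certificates for the values $G(k-1)$, $G(k)$, and $G(k+1)$. The verifier checks that $G(k)$ is the least of the three and exceeds $2g-1$. By convexity, this suffices.
\end{proof}

\paragraph{Small Genus or Few Pieces.}
The knots in our reduction have exponentially large genus, and their exteriors have many Seifert fibered pieces. For knots of this form, both features are necessary.

\begin{proposition}\label{prop:few}
Let $K$ be given by lists $\boldsymbol\alpha^0,\dots,\boldsymbol\alpha^n$ as in the sum gadget. Whether $g(K)\le g$ can be decided in time polynomial in $g$ and the length of the lists' encoding. The problem is also fixed-parameter tractable in $n$, with $g$ in binary.
\end{proposition}
\begin{proof}
Put $y_i=a_ix_i$ in~\eqref{eq:ip}. Since $\kappa_i\ge1/3$, a solution of value at most $2g-1$ has $\sum_i|y_i|\le6g$. It is therefore enough to compute, for each $k\le n$ and each integer $y$ with $|y|\le6g$, the least value of $\sum_{i\le k}\kappa_i|y_i|$ subject to $\sum_{i\le k}y_i=y$ and $a_i\mid y_i$, allowing only partial sums of absolute value at most $6g$. Dynamic programming over $k$ does this in the stated time.

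For the second statement, add a variable for each $|x_i|$. This turns~\eqref{eq:ip} into an integer linear program with $2n+2$ variables, to which Lenstra's algorithm~\cite{Len} applies.
\end{proof}

\section{Conclusions}

Bounded treewidth makes many invariants of triangulated 3-manifolds easy to compute, but it does not help with the genus of a knot, even approximately. The reason is the one found in~\cite{EGKOPW} for integer programs. A separator of constant size can transmit an exponentially large integer, here the algebraic number of sheets of a surface, and the residues of that integer can describe a whole instance of an \NP-hard problem.

Our results do not apply to knots in $S^3$, and they leave open whether unknot recognition is fixed-parameter tractable in treewidth. In view of Proposition~\ref{prop:few}, it is natural to ask whether \KG{} is polynomial on all triangulations of bounded treewidth when $g$ is written in unary. One may also ask whether the \coNP{} bound at treewidth one can be improved to a polynomial-time algorithm.

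\begin{thebibliography}{99}\small

\bibitem{AHT} I.~Agol, J.~Hass, and W.~Thurston. The computational complexity of knot genus and spanning area. \emph{Trans. Amer. Math. Soc.}, 358(9):3821--3850, 2006.

\bibitem{BH} \'E.~Bonnet and K.~Husz\'ar. Bounded twin-width refinement of triangulations. arXiv:2611.37666, 2026.

\bibitem{BD} B.~A. Burton and R.~G. Downey. Courcelle's theorem for triangulations. \emph{J. Combin. Theory Ser. A}, 146:264--294, 2017.

\bibitem{BLPS} B.~A. Burton, T.~Lewiner, J.~Paix\~ao, and J.~Spreer. Parameterized complexity of discrete Morse theory. \emph{ACM Trans. Math. Software}, 42(1), 2016.

\bibitem{BMS} B.~A. Burton, C.~Maria, and J.~Spreer. Algorithms and complexity for Turaev--Viro invariants. \emph{J. Appl. Comput. Topol.}, 2:33--53, 2018.

\bibitem{BS} B.~A. Burton and J.~Spreer. The complexity of detecting taut angle structures on triangulations. In \emph{Proc. SODA}, 2013.

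\bibitem{DKRS} I.~Dinur, G.~Kindler, R.~Raz, and S.~Safra. Approximating CVP to within almost-polynomial factors is NP-hard. \emph{Combinatorica}, 23(2):205--243, 2003.

\bibitem{EGKOPW} E.~Eiben, R.~Ganian, D.~Knop, S.~Ordyniak, M.~Pilipczuk, and M.~Wrochna. Integer programming and incidence treedepth. In \emph{Proc. IPCO}, 2019. Extended version: arXiv:2012.00079.

\bibitem{EN} D.~Eisenbud and W.~Neumann. \emph{Three-Dimensional Link Theory and Invariants of Plane Curve Singularities}. Annals of Mathematics Studies 110, Princeton University Press, 1985.

\bibitem{GJ} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. W.~H. Freeman, 1979.

\bibitem{HLP} J.~Hass, J.~C. Lagarias, and N.~Pippenger. The computational complexity of knot and link problems. \emph{J. ACM}, 46(2):185--211, 1999.

\bibitem{Her} G.~Herrmann. The $L^2$-Alexander torsion for Seifert fiber spaces. \emph{Arch. Math.}, 109:273--283, 2017.

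\bibitem{HS} K.~Husz\'ar and J.~Spreer. 3-manifold triangulations with small treewidth. In \emph{Proc. SoCG}, 2019.

\bibitem{HSW} K.~Husz\'ar, J.~Spreer, and U.~Wagner. On the treewidth of triangulated 3-manifolds. \emph{J. Comput. Geom.}, 10(2):70--98, 2019.

\bibitem{JR} W.~Jaco and J.~H. Rubinstein. Layered-triangulations of 3-manifolds. arXiv:math/0603601, 2006.

\bibitem{Lac} M.~Lackenby. The efficient certification of knottedness and Thurston norm. \emph{Adv. Math.}, 387:107796, 2021.

\bibitem{LY} M.~Lackenby and M.~Yazdi. The computational complexity of knot genus in a fixed 3-manifold. \emph{Proc. Lond. Math. Soc.}, 126(3):837--879, 2023.

\bibitem{Len} H.~W. Lenstra, Jr. Integer programming with a fixed number of variables. \emph{Math. Oper. Res.}, 8(4):538--548, 1983.

\bibitem{MH} B.~S. Majewski and G.~Havas. The complexity of greatest common divisor computations. In \emph{Proc. ANTS-I}, 1994.

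\bibitem{RS} C.~R\"ossner and J.-P. Seifert. The complexity of approximate optima for greatest common divisor computations. In \emph{Proc. ANTS-II}, 1996.

\bibitem{Thu} W.~P. Thurston. A norm for the homology of 3-manifolds. \emph{Mem. Amer. Math. Soc.}, 59(339):99--130, 1986.

\end{thebibliography}

\end{document}
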